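\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand \id{\mathrm{id}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\mathrm{ad}}
\newcommand \ric{\mathrm{ric}}
\newcommand \End{\mathrm{End}}
\newcommand \GL{\mathrm{GL}}
\newcommand \R{\mathbb{R}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \g{\mathfrak{g}}
\newcommand \p{\mathfrak{p}}
\newcommand \f{\mathfrak{f}}
\newcommand \n{\mathfrak{n}}
\newcommand \h{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Free Einstein nilradicals via filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nikolayevsky's classification of Einstein solvmanifolds with free nilradical, including the
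explicit metrics. Every filtration of a metric Lie algebra yields a linear inequality for its Ricci operator. Two
kinds of filtration exclude all the free nilpotent algebras which are not Einstein nilradicals, without any
computation of structure constants. The decisive one is the descending central series of the derived algebra. For two
generators, its inequality concerns only a sum of values of the M\"obius function.
\end{abstract}

\section{Introduction}
\label{s:intro}

A homogeneous Einstein space of negative scalar curvature is a \emph{solvmanifold}, that is, a simply connected
solvable Lie group with a left-invariant metric \cite{BL}. Its metric Lie algebra $\g$ is \emph{standard}, meaning
that $[\g,\g]^\perp$ is abelian \cite{L2}, and by \cite{H, L1} its geometry is governed by the nilradical of $\g$.
The nilpotent Lie algebras which arise in this way are called \emph{Einstein nilradicals}.

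Nikolayevsky \cite{N1} discovered that only six free nilpotent Lie algebras of class greater than two are Einstein
nilradicals. His proof reduces the question to a finite list by a convexity condition, and then computes the Ricci
tensor of every algebra on the list. The longest computations concern three algebras, of dimensions $23$, $32$ and
$41$, which satisfy the convexity condition but are not Einstein nilradicals. Later accounts \cite{L3, N3} quote the
result, and we know of no other proof. In the proof given here, nonexistence follows in all cases from counting
dimensions. Curvature is computed only for the metrics which appear in the statement.

Let $\f(m,p)=\bigoplus_{k=1}^p \p_k$, with $m \ge 2$ and $p \ge 1$, be the free $p$-step nilpotent real Lie algebra on
generators $e_1, \dots, e_m$, graded by degree. Its \emph{canonical derivation} $\Phi$ acts on $\p_k$ as
multiplication by $k$. We write $e_{i_1 \dots i_k}=[\dots[e_{i_1},e_{i_2}],\dots,e_{i_k}]$; the \emph{content} of this
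bracket is its multidegree in $e_1, \dots, e_m$. Following \cite{N1}, we call an inner product \emph{admissible} if the
$e_i$ and the $e_{ij}$, $i<j$, are orthonormal, brackets of different content are orthogonal, and the permutations of
the generators act by isometries.

\begin{theorem*}[Nikolayevsky]
Let $\g$ be a solvable Lie algebra with nilradical $\n=\f(m,p)$.

1. If $\g$ carries an Einstein inner product, then that inner product is standard, $\dim \g \le \dim \n + m$, and one
of the following holds:
\[
\text{(a) } p=1; \qquad \text{(b) } p=2; \qquad \text{(c) } p=3,\ 2 \le m \le 5; \qquad
\text{(d) } p \in \{4,5\},\ m=2.
\]
Conversely, in each of these cases the extension of $\n$ by $\Phi$ carries an Einstein inner product.

2. Suppose that $\dim \g=\dim \n+1$ and that $\g$ is Einstein, with scalar curvature $c \dim \g<0$. Then, up to
isometry, $\g=\R H \oplus \n$ with
\[
H \perp \n, \qquad \ad_{H|\n}=\hat c\, \Phi, \qquad \|H\|^2=\hat c \Tr \Phi, \qquad
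\text{where } \hat c=-c \Tr \Phi / \Tr \Phi^2 .
\]
Up to isometry and scaling, the inner product on $\n$ is the admissible one determined by the following data (none are
needed in cases (a) and (b)).

For $\f(m,3)$, with $i,j,k$ distinct and $t=(m+1)/(8+4m-m^2)$,
\[
\|e_{iji}\|^2=3t, \qquad \|e_{ijk}\|^2=2t, \qquad \<e_{ijk},e_{jki}\>=-t.
\]

For $\f(2,4)$,
\[
\|e_{121}\|^2=\tfrac94, \qquad \|e_{1211}\|^2=\tfrac92, \qquad \|e_{1212}\|^2=\tfrac94 .
\]

For $\f(2,5)$, with $u=e_{12211}+e_{12121}+e_{12112}$ and $v=[e_{121},e_{12}]$,
\begin{gather*}
\|e_{121}\|^2=\xi^2, \qquad \|e_{1211}\|^2=\sigma^2, \qquad \|e_{1212}\|^2=\sigma^2/2, \\
\|e_{12111}\|^2=\alpha^2, \qquad \|u\|^2=3\alpha^2, \qquad \|v\|^2=\gamma^2, \qquad \<u,v\>=0,
\end{gather*}
where $\xi^2=54t$, $\sigma^2=\frac34+375t$, $\alpha^2=76t\sigma^2$, $\gamma^2=27t(1+128t)$ and
$t=(131+5\sqrt{745})/2928$.
\end{theorem*}

\begin{remark}
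In part 2, isometry means isometry of the solvmanifolds. This is needed already for the formula for $\ad_H$, since one
may add to $\ad_H$ a skew-symmetric derivation commuting with $\Phi$. The assumption $c<0$ is a standing convention
in \cite{N1}.
\end{remark}

\begin{remark}
Existence in cases (a) and (b) goes back to \cite{A2} and \cite{GK}, respectively.
\end{remark}

Section~\ref{s:facts} states the general facts we use and derives some counting formulas. The Theorem is proved in
Section~\ref{s:proof}: the basic inequality is given in \ref{ss:filt}, the necessary conditions in \ref{ss:der}, and
the metrics in \ref{ss:metric}.

\section{Preliminaries}
\label{s:facts}

The descending central series of a Lie algebra $\h$ is written $\h^1=\h$, $\h^{j+1}=[\h,\h^j]$.

\subsection{Einstein solvmanifolds}
\label{ss:einstein}

Let $\g$ be a metric Lie algebra, with Ricci operator $\ric$ and an orthonormal basis $\{E_i\}$. Define the
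\emph{mean curvature vector} $H$ by $\<H,X\>=\Tr \ad_X$. Let $S$ be the symmetric part of $\ad_H$, let $B$ be the
symmetric operator of the Killing form, and put $M=\ric+S+\frac12 B$. The formula for the Ricci curvature
(\cite[7.38]{Be}, \cite[Section 3]{L2}) says that for every $A \in \End(\g)$,
\begin{equation}\label{eq:M}
\Tr (MA)=\frac14 \sum_{i,j} \<A[E_i,E_j]-[AE_i,E_j]-[E_i,AE_j],\,[E_i,E_j]\>.
\end{equation}
In particular, $\Tr(MD)=0$ for every derivation $D$. For a nilpotent algebra, $M=\ric$. If $\g$ is solvable, its
nilradical $\n$ is the set of $\ad$-nilpotent elements, $[\g,\g] \subset \n$, $B\n=0$ and $H \perp \n$.

We use three further general facts.

\begin{itemize}
\item[(F1)] \cite[Theorems 3.1 and 1.5]{M} A metric solvable Lie algebra either has negative scalar curvature or is
flat. A flat one is an orthogonal sum $\mathfrak b \oplus \mathfrak u$ of an abelian subalgebra and an abelian ideal,
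with $\ad_Y$ skew-symmetric for all $Y \in \mathfrak b$.

\item[(F2)] (See \cite[Theorem 3.7]{L1}.) Let $\phi$ be a symmetric derivation of a metric nilpotent Lie algebra $\n$,
with $\Tr \phi>0$. Let $\g=\R H \oplus \n$, with $\ad_{H|\n}=\phi$, $H \perp \n$ and $\|H\|^2=\Tr \phi$. Then
$\ric_\g=c\,\id$ if and only if $\ric_\n=c\,\id+\phi$. Indeed, \eqref{eq:M} gives $\ric_{\g|\n}=\ric_\n-\phi$,
$\ric_\g H=-(\Tr \phi^2/\Tr \phi)H$ and $\Tr(\ric_\n \phi)=0$.

\item[(F3)] \cite[Theorem 3.5]{L1} Up to automorphism and scaling, a nilpotent Lie algebra has at most one
\emph{nilsoliton} inner product, that is, one whose Ricci operator is a scalar plus a derivation.
\end{itemize}

\subsection{Free Lie algebras}
\label{ss:free}

Our reference is \cite{R}. Let $Z$ be a positively graded vector space with Hilbert series $g(q)$. In the free Lie
algebra on $Z$, let $d_{jk}$ be the dimension of the component of bracket length $j$ and degree $k$. The enveloping
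algebra is the tensor algebra of $Z$, so the Poincar\'e--Birkhoff--Witt theorem gives the first of the identities
\begin{equation}\label{eq:pbw}
\prod_{j,k}(1-\zeta^j q^k)^{d_{jk}}=1-\zeta g(q), \qquad
\sum_{j,k} j\, d_{jk}\, \frac{q^k}{1-q^k}=\frac{1}{1-g(q)}-1 .
\end{equation}
The second follows by logarithmic differentiation in $\zeta$ at $\zeta=1$.

Let $\f=\bigoplus_{k \ge 1} \p_k$ be the free Lie algebra on $e_1,\dots,e_m$, so that $\f(m,p)=\f/\f^{p+1}$, and let
$d_k=\dim \p_k$. For $g(q)=mq$, \eqref{eq:pbw} becomes Witt's formulas
\begin{equation}\label{eq:witt}
\prod\nolimits_k (1-q^k)^{d_k}=1-mq, \qquad \sum\nolimits_{k \mid n} k d_k=m^n .
\end{equation}
Thus $kd_k \le m^k$, and for $k=1,\dots,5$ the numbers $kd_k$ are $m$, $m^2-m$, $m^3-m$, $m^4-m^2$, $m^5-m$. For
$k \ge 5$ the proper divisors of $k$ are at most $k-3$, and $m+\dots+m^{k-3}<m^{k-2}$. Hence
\begin{equation}\label{eq:lower}
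k d_k \ge (m^2-1)\,m^{k-2} \qquad \text{for all } k \ge 3 .
\end{equation}

For the algebra $\f(m,p)$, put $s=\Tr \Phi^2/\Tr \Phi$ and $\delta=p-s$. Then
\begin{equation}\label{eq:s}
\sum_{k=1}^p (k-s)\,kd_k=0, \qquad
\delta=\frac{\sum_{k \le p}(p-k)\,kd_k}{\sum_{k \le p} kd_k}<\sum_{i \ge 1} i\, m^{-i}=\frac{m}{(m-1)^2},
\end{equation}
because $kd_k \le m^k$ and, by \eqref{eq:witt}, the denominator is at least $m^p$.

We apply \eqref{eq:pbw} once more, to the derived algebra $\h=\f^2$. By the Shirshov--Witt theorem
\cite[Chapter 2]{R}, every subalgebra of a free Lie algebra over a field is free. Therefore
$\bigoplus_j \h^j/\h^{j+1}$ is the free Lie algebra on the graded space $Z=\h/\h^2$. For this $Z$, put
\[
w_k=\sum\nolimits_j j\, d_{jk}=\sum\nolimits_{j \ge 1} \dim (\h^j \cap \p_k).
\]
Setting $\zeta=1$ in \eqref{eq:pbw} gives $1-g(q)=\prod_{k \ge 2}(1-q^k)^{d_k}=(1-mq)/(1-q)^m$. Consequently
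\begin{equation}\label{eq:w}
\sum_{k \ge 1} w_k\, \frac{q^k}{1-q^k}=\frac{(1-q)^m}{1-mq}-1 .
\end{equation}

Finally, $\GL(m)$ acts on $\f(m,p)$ by automorphisms, and every $L \in \mathfrak{gl}(m)=\End(\p_1)$ extends to a
derivation $\rho(L)$. The trace of $\rho(L)$ on $\p_k$ vanishes when $L$ is a commutator, so it is a multiple of
$\Tr L$. Taking $L=\id$ we find
\begin{equation}\label{eq:trace}
\Tr \rho(L)_{|\p_k}=\frac{kd_k}{m} \Tr L .
\end{equation}

\section{Proof of the Theorem}
\label{s:proof}

The necessary conditions all come from one inequality, Lemma~\ref{l:filt}. That inequality is known: compare
\cite[Lemma 2]{N2}. It is the elementary half of the description of Einstein nilradicals by geometric invariant
theory \cite{N3}.

We first apply it to the descending central series of $\n$, which gives standardness and the Einstein derivation at
once (Lemma~\ref{l:der}). This step specializes the proof of \cite[Theorem 1]{N2}, which goes back to
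\cite[Theorem 5.3]{H}; see also \cite{L2}.

Next we use weights $0,\pm1$ depending only on the degree (Lemma~\ref{l:large}). The resulting inequalities are
particular cases of the convexity condition of \cite{N1}, and they leave nine algebras to be excluded. All nine are
excluded by the descending central series of $[\n,\n]$ (Lemma~\ref{l:small}). This is the main new step. It was
suggested by the combination of Ricci curvatures used for $\f(2,6)$ in \cite{N1}, whose coefficients can be recognized
as coming from the descending central series of $\n^3$.

Lastly we construct the metrics. We keep the parameters of \cite{N1}, and use Schur's lemma to obtain equations of
which all but one are linear.

\subsection{Filtrations}
\label{ss:filt}

\begin{definition*}
A symmetric operator $W$ on a metric Lie algebra $\g$ is \emph{filtering} if its eigenspaces $V_a=\ker(W-a\,\id)$
satisfy $[V_a,V_b] \subset \bigoplus_{r \ge a+b} V_r$.
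\end{definition*}

\begin{lemma}\label{l:filt}
If $W$ is filtering, then $\Tr(MW) \ge 0$, with equality only if $W$ is a derivation.
\end{lemma}

\begin{proof}
Take an orthonormal basis with $WE_i=a_iE_i$. By \eqref{eq:M},
\[
\Tr(MW)=\frac14 \sum\nolimits_{i,j,k}(a_k-a_i-a_j)\<[E_i,E_j],E_k\>^2 .
\]
Every term is nonnegative, and all of them vanish exactly when $W$ is a derivation.
\end{proof}

\begin{example}\label{ex:ideal}
For a nilpotent ideal $\h$ of $\g$, let $W_\h$ be the sum of the orthogonal projections onto $\h^1,\h^2,\dots$. Put
$\h^0=\g$. Then $W_\h$ has eigenvalue $j$ on $\h^j \cap (\h^{j+1})^\perp$. It is filtering because
$[\h^i,\h^j] \subset \h^{i+j}$ for all $i,j \ge 0$.
\end{example}

\begin{example}\label{ex:degree}
Let $\g=\bigoplus_{k=0}^p \g_k$ be an orthogonal gradation, and let $1 \le j<p/2$. Let $W$ act on $\g_k$ as the scalar
$a_k$, where $a_1=\dots=a_j=-1$, $a_{p-j}=1$, and the other $a_k$ are zero. Then $W$ is filtering, that is,
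$a_{k+l} \ge a_k+a_l$ whenever $k+l \le p$. This is clear if $kl=0$ or $k+l \le j$. Otherwise
$a_{k+l} \ge 0 \ge a_k+a_l$, since if one of $k,l$ equals $p-j$, then the other lies between $1$ and $j$.
\end{example}

\subsection{Einstein derivation}
\label{ss:der}

Let $\g$ be a metric solvable Lie algebra with nilradical $\n=\f(m,p)$ and with $\ric=c\,\id$.

The bound on $\dim \g$ is a well-known algebraic fact. By Lie's theorem, $\g$ acts on $(\n/\n^2) \otimes \mathbb C$ by
triangular matrices. The diagonal entries are $m$ complex-valued linear forms on $\g$, permuted by complex
conjugation, so their common kernel has real codimension at most $m$. An element of that kernel acts nilpotently on
$\n/\n^2$, hence on $\n$ and on $\g$, and so belongs to $\n$. Thus $\dim \g \le \dim \n+m$.

If $c \ge 0$, then $\g=\mathfrak b \oplus \mathfrak u$ as in (F1). Both
$\n=\mathfrak u \oplus \{Y \in \mathfrak b : \ad_Y=0\}$ and
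$[\g,\g]^\perp=\mathfrak b \oplus \{X \in \mathfrak u : [\mathfrak b,X]=0\}$ are then abelian, so $p=1$ and $\g$ is
standard. From now on $c<0$, and $\hat c=-c/s>0$.

\begin{lemma}\label{l:der}
The algebra $\g$ is standard. For a suitable choice of the generators of $\n$, the decomposition
$\g=\n^\perp \oplus \p_1 \oplus \dots \oplus \p_p$ is an orthogonal gradation, with $\n^\perp$ in degree zero, and
$S_{|\n}=\hat c\,\Phi$.
\end{lemma}

\begin{proof}
Put $F=W_\n$. Its nonzero eigenvalues and their multiplicities are those of $\Phi$, so $\Tr F^2=s \Tr F$. The
derivation $\ad_H$ maps $\g$ to $\n$ and preserves every $\n^k$. On $\n^k/\n^{k+1} \cong \p_k$ it induces $\rho(L)$,
where $L$ is its action on $\n/\n^2$. By \eqref{eq:trace} its traces on these quotients are proportional to $kd_k$.
Hence $\Tr(SF)=\Tr(\ad_H F)=s \Tr S$.

The operators $\ad_H$ and $F$ take values in $\n \subset \ker B$, and $c=-\hat c s$. Therefore
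\begin{align*}
0=\Tr(M \ad_H)&=\Tr S^2+c \Tr S=\Tr\bigl((S-\hat cF)S\bigr),\\
0 \le \Tr(MF)&=\Tr (SF)+c \Tr F=\Tr\bigl((S-\hat cF)F\bigr).
\end{align*}
It follows that $\Tr\bigl((S-\hat cF)^2\bigr)=-\hat c \Tr(MF) \le 0$. So $S=\hat cF$ and $\Tr(MF)=0$, and $F$ is a
derivation by Lemma~\ref{l:filt}.

The eigenspaces $\g_0=\n^\perp,\g_1,\dots,\g_p$ of $F$ thus form an orthogonal gradation. As $\g_1$ is a complement to
$\n^2$ in $\n$, a basis of it generates $\n$ freely. With these generators, $\g_k=\p_k$ and $F_{|\n}=\Phi$. Further,
$[\g_0,\g_0] \subset \g_0 \cap \n=0$. Finally, $\ad_{H|\n}$ has positive definite symmetric part and so is invertible.
Hence $[\g,\g]=\n$, and $\g$ is standard.
\end{proof}

By Lemma~\ref{l:der}, $M$ acts on $\p_k$ as the scalar $c+\hat ck=\hat c(k-s)$. So if $W$ is filtering, vanishes on
$\n^\perp$ and preserves every $\p_k$, then
\begin{equation}\label{eq:main}
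\sum\nolimits_{k=1}^p (k-s) \Tr W_{|\p_k} \ge 0 .
\end{equation}

\begin{lemma}\label{l:large}
If $p=3$, then $m \le 5$. If $p \ge 4$, then either $m=3$ and $p \le 6$, or $m=2$ and $p \le 11$.
\end{lemma}

\begin{proof}
For the operator of Example~\ref{ex:degree}, inequality \eqref{eq:main} reads
\begin{equation}\label{eq:j}
(j-\delta)\,d_{p-j} \le \sum\nolimits_{k=1}^j (p-k-\delta)\,d_k, \qquad 1 \le j<p/2 .
\end{equation}
Let $m \ge 3$ and $p \ge 3$. Then $\delta<1$ by \eqref{eq:s}, and the choice $j=1$ gives
\begin{equation}\label{eq:j1}
\frac{d_{p-1}}{m} \le 1+\frac{p-2}{1-\delta}.
\end{equation}
If $p=3$ and $m \ge 6$, then $\delta<\frac13$, and \eqref{eq:j1} gives $\frac12(m-1)<\frac52$, a contradiction.

Let $m=2$ and $p \ge 7$. Then $\delta<2$ and $(d_1,d_2,d_3)=(2,1,2)$, so the choice $j=3$ gives
\begin{equation}\label{eq:j3}
d_{p-3} \le 5+\frac{5(p-5)}{3-\delta}.
\end{equation}
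Inserting \eqref{eq:lower} and \eqref{eq:s} into \eqref{eq:j1} and \eqref{eq:j3}, we would obtain
\[
\begin{array}{lll}
\text{for } m \ge 4,\ p \ge 4: \quad & \delta<\frac12, \quad & 15 \cdot 4^{p-4}<(p-1)(2p-3),\\[3pt]
\text{for } m=3,\ p \ge 7: & \delta<\frac34, & 8 \cdot 3^{p-4}<(p-1)(4p-7),\\[3pt]
\text{for } m=2,\ p \ge 12: & \delta<2, & 3 \cdot 2^{p-5}<5(p-3)(p-4).
\end{array}
\]
At the first value of $p$ these say $15<15$, $216<126$ and $384<360$. When $p$ increases by one, the left-hand sides
at least double and the right-hand sides less than double. So all three cases are impossible.
\end{proof}

\begin{lemma}\label{l:small}
The cases $m=2$, $6 \le p \le 11$ and $m=3$, $4 \le p \le 6$ do not occur.
\end{lemma}

\begin{proof}
Take $W=W_{[\n,\n]}$. It vanishes on $\n^\perp$. The terms of the descending central series of $[\n,\n]$ are graded, so
$W$ preserves every $\p_k$, and its trace there is the number $w_k$ of \eqref{eq:w}. Put
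\[
b_k=\lambda\, kd_k-w_k, \qquad \lambda=(1-1/m)^m .
\]
By \eqref{eq:main} and the first equation of \eqref{eq:s},
\begin{equation}\label{eq:b}
\Sigma:=\sum\nolimits_{k=1}^p (s-k)\,b_k \ge 0 .
\end{equation}
On the other hand, \eqref{eq:witt} and \eqref{eq:w} give
\[
\sum_{n \ge 1}\Bigl(\sum_{k \mid n} b_k\Bigr) q^n=1+\frac{\lambda m q-(1-q)^m}{1-mq}.
\]
By the choice of $\lambda$, the right-hand side is a polynomial. It equals $\frac12 q$ for $m=2$ and
$\frac89 q-\frac13 q^2$ for $m=3$. In particular, for $m=2$ the sequence $2b_k$ is the M\"obius function. The first
values are
\begin{align*}
m=2: \qquad 2b_k&=1,\,-1,\,-1,\,0,\,-1,\,1,\,-1,\,0,\,0,\,1,\,-1,\\
m=3: \qquad 9b_k&=8,\,-11,\,-8,\,3,\,-8,\,11 .
\end{align*}
For $m=2$ and for $m=3$, respectively, they give
\[
\begin{array}{c|cccc}
p & 6 & 7,8,9 & 10 & 11\\ \hline
2\Sigma & 3-s & 10-2s & -s & 11-2s
\end{array}
\qquad
\begin{array}{c|ccc}
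p & 4 & 5 & 6\\ \hline
9\Sigma & 26-8s & 66-16s & -5s
\end{array}
\]
By \eqref{eq:s}, $s>p-2$ when $m=2$, and $s>p-\frac34$ when $m=3$. Thus $\Sigma<0$ in every case, contrary to
\eqref{eq:b}.
\end{proof}

Only the cases (a)--(d) remain, which proves the direct assertion of part 1.

\subsection{Nilsoliton metric}
\label{ss:metric}

\begin{lemma}\label{l:exist}
In each of the cases (a)--(d), there is an admissible inner product on $\n=\f(m,p)$ with the values listed in the
Theorem, and it satisfies $\ric_\n=\hat c\,(\Phi-s\,\id)$ for some $\hat c>0$.
\end{lemma}

\begin{proof}
For $p=1$ both sides vanish, so let $p \ge 2$.

\emph{The inner products.} Put $x_1=e_1$, $x_2=e_{12}$ and $x_{k+1}=[x_k,e_1]$ for $2 \le k<p$. Each $x_k$ is a
highest weight vector for $\GL(m)$, of weight $(k-1,1)$ when $k \ge 2$, and generates an irreducible submodule
$P_k \subset \p_k$. The dimension formula for such modules gives $\dim P_k=d_k$ for $k \le 3$, and $\dim P_k=k-1$ for
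$m=2$, $k \ge 2$. So in our cases $\p_k=P_k$, except that $\p_5=P_5 \oplus U$. Here $U=[P_3,P_2]$ is the
two-dimensional module with highest weight vector $v=[x_3,x_2]$. These summands of $\n$ are pairwise nonisomorphic.

Start with the inner product induced by the inclusions $\p_k \subset (\R^m)^{\otimes k}$. It satisfies
\begin{equation}\label{eq:adj}
\rho(L)^*=\rho(L^t) \qquad \text{for all } L \in \mathfrak{gl}(m),
\end{equation}
so the summands are orthogonal. Rescale it on each summand so that $\|x_1\|=\|x_2\|=1$ and $x_3,x_4,x_5,v$, when
present, have arbitrary positive lengths $\xi,\sigma,\alpha,\gamma$. The result is admissible and still satisfies
\eqref{eq:adj}.

In the tensor inner product, $\|e_{iji}\|^2=6$, $\|e_{ijk}\|^2=4$ and $\<e_{ijk},e_{jki}\>=-2$, which are the ratios
required on $\p_3$. For $m=2$, let $\Theta$ be the derivation with $\Theta e_1=e_2$ and $\Theta e_2=0$. For $k \ge 2$ we
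have $\Theta^*x_k=0$ and $[\Theta^*,\Theta]x_k=(k-2)x_k$, so $\|\Theta x_k\|^2=(k-2)\|x_k\|^2$. Since
$e_{1221}=e_{1212}$, we have $\Theta x_4=2e_{1212}$ and $\Theta x_5=u=e_{12112}+2e_{12121}$. Hence
\[
\|e_{1212}\|^2=\sigma^2/2, \qquad \|u\|^2=3\alpha^2, \qquad \<u,v\>=0 .
\]
The Jacobi identity gives $v=e_{12112}-e_{12121}$, so that
\begin{equation}\label{eq:uv}
e_{12112}=\tfrac13(u+2v), \qquad e_{12121}=\tfrac13(u-v).
\end{equation}

\emph{The equations.} The right-hand side of \eqref{eq:M} is $\frac14\<A \cdot \nu,\nu\>$, where $\nu$ is the bracket
and the dot is the natural action of $\mathfrak{gl}(\n)$ on tensors. For $D=\rho(L)$ we have
$D \cdot \nu=D^* \cdot \nu=0$ by \eqref{eq:adj}. Therefore $\Tr(\ric_\n[D,A])=0$ for all $A$, that is, $\ric_\n$
commutes with $D$. By Schur's lemma, $\ric_\n$ is a scalar on each summand. With $C=\hat c/\Tr \Phi$, we thus have to
solve
\begin{equation}\label{eq:sol}
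2 \Tr \ric_{\n|P}=2C\,(k \Tr \Phi-\Tr \Phi^2) \dim P \qquad \text{for every summand } P \subset \p_k .
\end{equation}
The equation for $P_1$ follows from the others, because $\Tr(\ric_\n \Phi)=0=\Tr((\Phi-s\,\id)\Phi)$.

The nonzero components of the bracket are $\Lambda^2P_1 \to P_2$ and $P_{k-1} \otimes P_1 \to P_k$ for $k \ge 3$, and,
when $p=5$, also $P_4 \otimes P_1 \to U$ and $P_3 \otimes P_2 \to U$. Denote their squared Hilbert--Schmidt norms by
$T_2$, $T_k$, $y$ and $z$. For $P \ne P_1$, take $A$ in \eqref{eq:M} to be the projection onto $P$. This shows that
the left-hand side of \eqref{eq:sol} is the sum of the squared norms of the components with target $P$, minus the sum
for the components having $P$ as an argument.

If $\beta$ is a component with target $P$, then $\beta\beta^*$ is a scalar, again by Schur's lemma. So
$\|\beta\|^2=\dim P \cdot \|\beta^*x\|^2/\|x\|^2$, where $x$ is the highest weight vector of $P$. Moreover, $\beta^*x$
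has the same content as $x$. For $T_2$, $T_k$ and $z$, the tensors of that content are the multiples of
$e_1 \wedge e_2$, $x_{k-1} \otimes e_1$ and $x_3 \otimes x_2$, respectively. For $y$ they are spanned by the orthogonal
tensors $x_4 \otimes e_2$ and $e_{1212} \otimes e_1$, which $\beta$ sends to $\frac23v$ and $-\frac13v$ by
\eqref{eq:uv}. Thus
\begin{gather*}
T_2=d_2, \qquad T_3=d_3\,\xi^2, \qquad T_4=\frac{3\sigma^2}{\xi^2}, \qquad T_5=\frac{4\alpha^2}{\sigma^2},\\
z=\frac{2\gamma^2}{\xi^2}, \qquad
y=2\Bigl(\frac49+\frac29\Bigr)\frac{\gamma^2}{\sigma^2}=\frac{2z}{T_4}.
\end{gather*}
The numbers $T_3,T_4,T_5,z$ can take arbitrary positive values, and they determine $\xi,\sigma,\alpha,\gamma$.

\medskip
\noindent $\f(m,2)$. The only equation is $d_2=2Cm\,d_2$, so $C=1/(2m)$.

\medskip
\noindent $\f(m,3)$. Here $\Tr \Phi=m^3+m^2-m$ and $\Tr \Phi^2=3m^3+2m^2-4m$, and the equations are
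\[
d_2-T_3=2C(2m-m^3)\,d_2, \qquad T_3=2C(m^2+m)\,d_3 .
\]
As $d_3=\frac23(m+1)d_2$, they are equivalent to $2Cm(8+4m-m^2)=3$ and $\xi^2=2Cm(m+1)$. For $m \le 5$ this gives
$C>0$ and $\xi^2=3(m+1)/(8+4m-m^2)$.

\medskip
\noindent $\f(2,4)$. Here $\Tr \Phi=22$ and $\Tr \Phi^2=72$, and the equations are
\[
1-T_3=-56C, \qquad T_3-T_4=-24C, \qquad T_4=96C .
\]
Their solution is $C=\frac1{16}$, $T_3=\frac92$, $T_4=6$. Thus $\xi^2=\frac94$ and $\sigma^2=\frac92$.

\medskip
\noindent $\f(2,5)$. Here $\Tr \Phi=52$ and $\Tr \Phi^2=222$, and the equations are
\begin{gather*}
1-T_3-z=-236C, \qquad T_3-T_4-z=-264C, \qquad T_4-T_5-y=-84C,\\
T_5=304C, \qquad y+z=152C .
\end{gather*}
They give $T_3=108C$, $z=1+128C$, $T_4=244C-1$ and $y=24C-1$. The relation $yT_4=2z$ becomes
\[
5856\,C^2-524\,C-1=0 .
\]
The root $C=(131+5\sqrt{745})/2928$ exceeds $\frac1{24}$, so all the unknowns are positive. We obtain $\xi^2=54C$,
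$\sigma^2=18C(244C-1)=\frac34+375C$, $\alpha^2=76C\sigma^2$ and $\gamma^2=27C(1+128C)$, as required.
\end{proof}

By (F2) with $\phi=\hat c\,\Phi$ and $c=-\hat cs$, the inner products of Lemma~\ref{l:exist} define Einstein extensions
of the form described in the Theorem. This completes part 1.

For part 2, let $\g$ be Einstein, with $c<0$ and $\dim \g=\dim \n+1$. By Lemma~\ref{l:der},
$\|H\|^2=\Tr \ad_H=\hat c \Tr \Phi$, the vector $H$ spans $\n^\perp$, and $\ad_{H|\n}=\hat c\,\Phi+K$, where $K$ is a
skew-symmetric derivation commuting with $\Phi$.

The term $K$ is removed by a standard modification (see \cite{A1, H}). Let $G'$ be the solvmanifold of the algebra
$\R H' \oplus \n$, with the same inner product but with $\ad_{H'|\n}=\hat c\,\Phi$. Extended by $KH'=0$, the derivation
$K$ generates a one-parameter group of isometric automorphisms of $G'$. In the semidirect product $G' \rtimes \R$, the
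subgroup with Lie algebra $\R(H'+K) \oplus \n \cong \g$ acts simply transitively on $G'$ and induces the given inner
product on $\g$. So, up to isometry, $K=0$.

Now $\ric_\n=\hat c\,(\Phi-s\,\id)$ by (F2). By (F3), after scaling, an automorphism of $\n$ carries the inner product
to that of Lemma~\ref{l:exist}. It carries $\Phi$ to $\Phi$, because for both inner products $\Phi$ is the sum of the
orthogonal projections onto the $\n^k$. For $p \ge 2$ the constant $\hat c$ is determined by $\ric_\n$, and for $p=1$ it
can be adjusted by scaling. Hence $\g$ is, up to isometry and scaling, the extension constructed above. This proves
the Theorem. \qed

\end{document}
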